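# Analysis of the anomalous-dimension matrix of $n$-jet operators to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared poles of massless gauge-theory amplitudes follow from an anomalous-dimension matrix that is restricted by non-abelian exponentiation, soft-collinear factorization and collinear limits. These restrictions have been worked out through four loops, where the two-particle collinear limits imply all the others. We solve them at every loop order and for any number of partons. The solution contains a generalization of the dipole formula to Casimir invariants of arbitrary even rank. At $L\ge3$ loops, the limits with up to $\lfloor (L+1)/2\rfloor$ collinear partons imply all the others, and this bound is sharp. Three-particle limits therefore become independent constraints at five loops. We give an explicit five-loop term that only they exclude, and the five-loop form of the three-parton anomalous dimension.

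## 1. Infrared divergences beyond the dipole formula

In soft-collinear effective theory, the infrared poles of an $n$-parton amplitude are generated by the anomalous dimension $\Gamma_n$ of $n$-jet operators, a matrix in color space [1,2]. Through two loops it is a sum over dipoles,

$$
\Gamma_n=-\sum_{(i,j)}\frac{T_i\cdot T_j}{2}\,\gamma_{\rm cusp}\,\ell_{ij}+\sum_i\gamma^i ,\qquad \ell_{ij}=\ln\frac{-s_{ij}}{\mu^2}. \tag{1}
$$

Here $(i,j,\dots)$ denotes an ordered tuple of distinct partons. Corrections may depend on the cross ratios $\beta_{ijkl}=\ln\,[s_{ij}s_{kl}/(s_{ik}s_{jl})]$ [1–3].

Vernazza [4] examined the four-loop corrections (see also [5]). He concluded that the new functions must vanish in all two-particle collinear limits and that the cusp anomalous dimension keeps its Casimir scaling. Both conclusions were later revised. The three-loop function tends to a constant, which combines with a three-parton term [6], and quartic Casimirs do enter the cusp anomalous dimension [7].

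Becher and Neubert [8] obtained the corrected four-loop form and its two-particle collinear conditions. Falcioni et al. [9] added constraints from the Regge limit. Duhr et al. [10] showed that, through four loops, the two-particle conditions guarantee factorization in every multi-particle collinear limit. The recent analytic constraints of [11] concern three loops. We know of no general analysis beyond four loops.

In this paper we give one. Its main result is Eq. (13), the general solution of the constraints at any order. We then determine which collinear limits are independent, and specialize to five loops. The constraints themselves are the standard ones of [1,2,8,10], and we take them as given.

## 2. Diagrammatic analysis at all orders

### 2.1 Webs and constraints

We fix the order $\alpha_s^L$ and a simple gauge group. The momenta are lightlike, outgoing and pairwise non-parallel, in any dimension $D\ge4$. Colorless particles may absorb the total momentum. We omit the spin-dependent one-particle terms, which cancel from all constraints.

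Let $W_k$ be the span of the color tensors of connected graphs with $k$ external gluons and at most $L+1-k$ loops. Thus $k\le L+1$, and $W_{L+1}$ consists of trees of structure constants. Joining two ends with $f^{abc}$ maps $W_k$ to $W_{k-1}$.

Assign a commuting adjoint vector $x_i$ to each parton, and write $x_A=\sum_{a\in A}x_a$ and $X=\sum_ix_i$. A *web polynomial* is a linear combination of terms $t(x_{i_1},\dots,x_{i_k})$ with $t\in W_k$, where indices may repeat. It is *full* if every term contains every $x_i$.

The *web operator* $[G]_+$ is obtained from a web polynomial $G$ by replacing $x_i$ with $T_i$ and symmetrizing the generators on each line. Substituting $T_P=T_1+T_2$ corresponds to substituting $x_P=x_1+x_2$. The symbol $\simeq$ means equality on color singlets, for all representations of the lines.

There are three constraints.

**(i) Non-abelian exponentiation** [12]. $\Gamma_n$ is a web operator. Its coefficients are continuous functions of the $s_{ij}/\mu^2$ and do not depend on the representations of the lines. It is Bose symmetric, and it reduces to $\Gamma_{n-1}$ when one $T_i$ is set to zero.

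**(ii) Soft-collinear factorization** [1,2]. Under $p_i\to\lambda p_i$,

$$
\Gamma_n\to\Gamma_n+\Gamma_{\rm cusp}(T_i)\ln\lambda . \tag{2}
$$

**(iii) Collinear factorization** [1,10]. Split the partons into sets $A$ and $B$. With lightlike $P,\bar n$ and transverse $k$, take $\delta\to0$ in

$$
p_a=z_aP+\delta\,k_a+\delta^2\bar z_a\bar n,\qquad p_b=z_bP+k_b+\bar z_b\bar n , \tag{3}
$$

where $a\in A$, $b\in B$ and $z_a,\bar z_b>0$. The difference $\Gamma_n-\Gamma(P,B)$ must approach a splitting anomalous dimension that involves $A$ alone. That quantity can be read off from a process with a single spectator along $\bar n$. The condition is therefore

$$
R_{A|B}\equiv\Gamma(A,B)-\Gamma(P,B)-\Gamma(A,\bar n)+\Gamma(P,\bar n)\;\to\;0 , \tag{4}
$$

with $T_P=T_A$ and $T_{\bar n}=T_B$.

By (ii), $R_{A|B}$ is invariant under rescaling any momentum, including $P$ and $\bar n$. The boost $(P,\bar n)\to(\delta P,\bar n/\delta)$, followed by rescalings, turns (3) into the limit in which $B$ is collinear to $\bar n$. Hence *the limits $A|B$ and $B|A$ impose the same condition*. This is the conformal symmetry of the celestial sphere used in [13,10]. If either set has one element, (4) follows from continuity, so "collinear limit" will mean $|A|,|B|\ge2$.

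We will use color conservation in the form

$$
[\,t(x_{i_1},\dots,x_{i_{k-1}},X)\,]_+\simeq0\qquad\text{for totally symmetric or totally antisymmetric }t\in W_k. \tag{5}
$$

A symmetric tensor is a sum of powers $\xi^{\otimes k}$, and the operators $\xi\cdot T_i$ commute, which proves the first case. In the second case the left side is $\frac12\{O^b,T^b_{\rm tot}\}$ for an adjoint operator $O^b$. This vanishes on singlets because $[T^b_{\rm tot},O^b]=0$.

### 2.2 Three families of solutions

**Cusp terms.** Since $\Gamma_2$ depends only on $s_{12}$, (2) gives $\Gamma_{\rm cusp}(T_1)\simeq\Gamma_{\rm cusp}(T_2)$ for two partons. By (i) and (5), therefore,

$$\Gamma_{\rm cusp}=\sum_k[d_k(x,\dots,x)]_+ ,$$

with $d_k\in W_k$ symmetric and $k$ even.

Given any such tensors, define for each dipole

$$
Q_{ij}(y)=\sum_l\frac{s_{jl}}{s_{jl}+e^{2y}s_{il}}\,x_l,\qquad f_{ij}(y)=\sum_kd_k\big(x_i,x_j,Q_{ij}(y),\dots,Q_{ij}(y)\big). \tag{6}
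$$

The vector $Q_{ij}(y)$ is a smoothed sum of the charges whose rapidity $y_l=\frac12\ln(s_{jl}/s_{il})$ exceeds $y$. It tends to $x_i$ as $y\to+\infty$ and to $X-x_j$ as $y\to-\infty$. With $f^\pm_{ij}=f_{ij}(\pm\infty)$, set

$$
\Gamma_n^{\rm cusp}=-\frac12\sum_{(i,j)}\Big[\frac{\ell_{ij}}2\big(f_{ij}^++f_{ij}^-\big)+\int_0^\infty\! dy\,\big(f_{ij}(y)+f_{ij}(-y)-f_{ij}^+-f_{ij}^-\big)\Big]_+ . \tag{7}
$$

For the quadratic Casimir this is the dipole term of (1). Constraint (i) is manifest.

To check (ii), note that $p_i\to\lambda p_i$ shifts $y$ and $\ell_{ij}$ so that the bracket changes by $f^+_{ij}\ln\lambda$. Rescaling $p_j$ changes it by $f^-_{ij}\ln\lambda$, and other rescalings leave it unchanged. Because $k$ is even, (5) gives

$$\sum_{j\ne i}[f^+_{ij}]_+\simeq\sum_{j\ne i}[f^-_{ji}]_+\simeq-\Gamma_{\rm cusp}(T_i),$$

and (2) follows.

To check (iii), note that the bracket has bounded derivatives with respect to the $y_l$. For $i,j\in B$, all rapidities $y_a$ approach $y_P$, so the dipole cancels against the same dipole in $\Gamma(P,B)$. Likewise, dipoles within $A$ cancel against $\Gamma(A,\bar n)$.

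Now take $i\in A$ and $j\in B$; the opposite case follows by symmetry. Expand the first two arguments of $d_k$ in all four terms of (4), using $x_P=x_A$ and $x_{\bar n}=x_B$, and collect the coefficient of $(x_i,x_j)$. This combination is independent of the normalizations of $P$ and $\bar n$, so we may set $z_i=\bar z_j=1$. The four logarithms $\ell$ and the corresponding rapidities then agree up to $O(\delta)$.

Write $f_{ij}=F(Q_A+Q_B)$, where $Q_A$ and $Q_B$ are the contributions of the two sets to (6). What remains is the integral over all $y$ of

$$
F(Q_A+Q_B)-F(x_A+Q_B)-F(Q_A)+F(x_A).
$$

This second difference is bounded by a constant times

$$|Q_A-x_A|\,|Q_B|\lesssim\min(1,\delta^2e^{2y})\min(1,e^{-2y}).$$

Its integral is $O(\delta^2\ln\delta)$, which proves (4).

As a check, take $\Gamma_{\rm cusp}=2g\,[d(x,x,x,x)]_+$ and put $\mathcal D_{ijkl}=[d(x_i,x_j,x_k,x_l)]_+$. The weights $\psi_l$ in (6) obey $\int dy\,\psi_k(1-\psi_l)=\Delta/(1-e^{-2\Delta})$ with $\Delta=y_k-y_l$. Using this and (5), we find

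$$
\Gamma_n^{\rm cusp}\simeq-g\sum_{(i,j)}(\mathcal D_{iijj}+2\mathcal D_{iiij})\,\ell_{ij}-g\sum_{(i,j,k)}\mathcal D_{ijkk}\,\ell_{ij}+\frac g{12}\sum_{(i,j,k,l)}\mathcal D_{ijkl}\Big(\sum_\beta\beta\coth\frac\beta2-2\Big), \tag{8}
$$

where $\beta$ runs over $\beta_{ijkl},\beta_{iklj},\beta_{iljk}$. The first two sums are the quartic terms of [8]. When the three cross ratios approach $(\omega,0,-\omega)$ with $\omega\to-\infty$, the coefficient of $\mathcal D_{ijkl}$ approaches $-g\omega/6$, as required there.

**Terms generated by an $N$-parton correlation.** Let $N\ge3$. Let $w(p_1,\dots,p_N;x_1,\dots,x_N)$ be a full web polynomial that is continuous, Bose symmetric and rescaling invariant, and that vanishes in all collinear limits of its $N$ momenta. For $N=3$ it is simply a constant.

Unless $w$ is linear in each $x_r$, summing it over subsets of partons violates (4). We repair this as follows. For a subset $I=\{i_1,\dots,i_N\}$, define

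$$
Q_r=\sum_lx_l\prod_{\{u,v\}\subset I\setminus i_r}\frac{bc}{ab+bc+ca},\qquad a=s_{li_r}s_{uv},\quad b=s_{lu}s_{i_rv},\quad c=s_{lv}s_{i_ru}. \tag{9}
$$

The weights are continuous, rescaling invariant and lie in $[0,1]$. The weight of $x_l$ is $1$ for $p_l\parallel p_{i_r}$, and $0$ when $p_l$ is parallel to another member of $I$. For a term of $w$ of degree $k_r$ in $x_r$, set

$$
E_n[w]=\sum_{|I|=N}\Big[\prod_{r=1}^N\Big(\frac1{k_r}\,x_{i_r}\!\cdot\frac{\partial}{\partial Q_r}\Big)\,w(p_I;Q_1,\dots,Q_N)\Big]_+ , \tag{10}
$$

and extend linearly. Then $E_n=0$ for $n<N$ and $E_N=[w]_+$. Constraints (i) and (ii) hold with $\Gamma_{\rm cusp}=0$.

In the limit $A|B$ there are three kinds of subset:

- If $|I\cap A|\le1$, the $Q_r$ come to depend on $A$ only through $x_A$. The explicit factors $x_a$ also sum to $x_A$. These terms reproduce $E(P,B)$.
- If $|I\cap B|\le1$, the terms reproduce $E(A,\bar n)$, by symmetry.
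- In all other cases $w\to0$ while the weights stay bounded.

The first two cases are disjoint because $N\ge3$. This proves (4).

For example, take $w=f\sum_{(i,j,k)}(x_i\times x_j)\cdot(x_i\times x_k)$, where $(x\times y)^a=f^{abc}x^by^c$. In the notation of [8], (10) generates the four-parton function $F=\frac f2\,c(b-a)/(ab+bc+ca)$, with $a=s_{ij}s_{kl}$, $b=s_{ik}s_{jl}$, $c=s_{il}s_{jk}$. Its collinear limit $f/2$ is the known one [6,8].

**Alternating terms.** Let $\Omega_k(p_0,\dots,p_k)$ take values in the totally antisymmetric tensors of $W_k$. Require it to be a continuous, rescaling-invariant function of the $s_{ij}$ that is totally antisymmetric in the momenta and vanishes in all collinear limits. Require also

$$
\sum_{r=0}^{k+1}(-1)^r\,\Omega_k(p_0,\dots,\widehat{p_r},\dots,p_{k+1})=0 , \tag{11}
$$

where a hat denotes omission. With a lightlike reference vector $q$, set

$$
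U_n[\Omega_k]=\sum_{i_1<\dots<i_k}\Omega_k^{a_1\dots a_k}(q,p_{i_1},\dots,p_{i_k})\,T_{i_1}^{a_1}\cdots T_{i_k}^{a_k}. \tag{12}
$$

By (11), changing $q$ produces terms whose coefficients are independent of one of the summed partons. These vanish by (5). Thus (i) and (ii) hold, and choosing $q=p_1$ shows that $U_n\simeq0$ for $n\le k$.

For (iii), take $q$ to be a momentum in $B$. Terms with at most one index in $A$ reproduce $U(P,B)$. Terms with all indices in $A$ reproduce $U(A,\bar n)$ with reference vector $\bar n$. The others vanish.

### 2.3 The general solution

Call an operator $\omega(T_2,\dots,T_N)$ on $N$ partons *alternating* if $\omega\in W_{N-1}$ is totally antisymmetric. By (5), it is odd under the exchange of any two partons and vanishes when any $T_i=0$.

Among the full web polynomials on $N$ partons, choose a permutation-invariant complement $\mathcal W_N$ to those whose operator is equivalent to zero or to an alternating operator. This choice only removes redundant color structures.

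**Theorem 1.** *At order $\alpha_s^L$, the solutions of (i)–(iii) are exactly*

$$
\boxed{\;\Gamma_n\simeq\Gamma_n^{\rm cusp}+\sum_i\gamma(T_i)+\sum_{N=3}^{L+1}E_n[w_N]+\sum_{k=4}^{L}U_n[\Omega_k]\;} \tag{13}
$$

*Here $\Gamma_{\rm cusp}$ and $\gamma$ are even Casimir invariants built from webs, $w_N$ takes values in $\mathcal W_N$, and $w_N$ and $\Omega_k$ obey the conditions of Section 2.2. These data are otherwise arbitrary, and $\Gamma$ determines them uniquely. In $SU(N_c)$ QCD the last sum is absent through six loops.*

We have shown that (13) is a solution. The converse requires control of color conservation.

In a web operator on $N$ partons, move the generators of parton $N$ to the right and replace them one at a time by $-\sum_{i<N}T_i$. After symmetrization the result is again a web operator, now on $N-1$ partons, and the commutators only lower the number of generators.

This normal form is unique. Indeed, by varying the representation of parton $N$ we can probe every state of the other partons, and finite-dimensional representations separate elements of the enveloping algebra. We call the degree of the normal form the *degree* of the operator. Its top homogeneous part, regarded as a polynomial on $X=0$, is the *symbol*. Neither depends on which parton is eliminated.

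**Lemma.** *Let a nonzero web operator on $N$ partons have degree $k$. Suppose that setting any one $T_i=0$ gives zero or an operator of lower degree. Then $k\ge N-1$. The symbol is that of an alternating operator if $k=N-1$, and that of a full web polynomial if $k\ge N$.*

*Proof.* Write the symbol $\sigma$ as a polynomial in $x_1,\dots,x_s$, with $s=N-1$. It vanishes when any of these is zero, so it is full in them and $k\ge s$. It also vanishes when $X_s\equiv x_1+\dots+x_s=0$.

If $k=s$, then $\sigma$ is multilinear. Substitute $x_s=-\sum_{i<s}x_i$ and separate the terms quadratic in each $x_i$. This shows that $\sigma$ is odd under every transposition $(i\,s)$, hence totally antisymmetric.

For $k>s$ we use a Koszul complex [14]. Introduce an anticommuting adjoint vector $\theta$ and the operator $\partial_s=X_s\cdot\partial/\partial\theta$, which squares to zero. Consider web polynomials $c$ of total degree $k$ in $x_1,\dots,x_s,\theta$ and of degree $q$ in $\theta$. Call $c$ closed if $\partial_sc=0$ for $q>0$, or if $c$ vanishes at $X_s=0$ for $q=0$. We claim:

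> If $c$ is closed and full in $x_1,\dots,x_s$, and $q+s<k$, then $c=\partial_sb$ with $b$ full.

We use induction on $s$. For $s=0$ the condition $q<k$ forces $c=0$.

For $s>0$, take $x_1,\dots,x_{s-1},X_s$ as the variables. The anticommutator of $\partial_s$ with $\theta\cdot\partial/\partial X_s$ counts the factors of $\theta$ and $X_s$, and this count is positive on every term of $c$. Hence $c=\partial_sb$, where $b$ is a web polynomial full in $x_1,\dots,x_{s-1}$.

The restriction $b_0=b|_{x_s=0}$ satisfies $\partial_{s-1}b_0=c|_{x_s=0}=0$, and $(q+1)+(s-1)<k$. By induction, $b_0=\partial_{s-1}b_1$ with $b_1$ full in $x_1,\dots,x_{s-1}$. Then $b-\partial_sb_1$ vanishes at $x_s=0$, so it is full in all $s$ variables. Its image under $\partial_s$ is still $c$, which proves the claim.

Apply the claim to $\sigma$, with $q=0$. Then $\sigma$ equals $b$ with $\theta$ replaced by $X_s=-x_N$, and this is full in all $N$ variables. ∎

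Full and alternating operators vanish when any $T_i=0$. Subtracting them therefore lowers the degree without changing these restrictions. It follows that an operator whose restrictions all vanish is uniquely the sum of an element of $\mathcal W_N$ and an alternating operator.

*Proof of Theorem 1.* Subtract $\Gamma_n^{\rm cusp}$ from a given solution. The remaining $\Gamma_2$ is a symmetric constant, equal on singlets to $\gamma(T_1)+\gamma(T_2)$. Subtract $\sum_i\gamma(T_i)$ as well.

Suppose now that the remainder vanishes for fewer than $N$ partons, with $N\ge3$. By (i), $\Gamma_N$ vanishes when any $T_i=0$. In (4) all terms but the first are zero, so $\Gamma_N$ vanishes in all collinear limits. By the Lemma,

$$
\Gamma_N\simeq[w_N]_++\Omega(p_1,\dots,p_N)(T_2,\dots,T_N).
$$

This decomposition is linear and commutes with permutations. Both terms therefore inherit continuity, Bose symmetry, rescaling invariance and collinear vanishing. In particular, $\Omega$ is totally antisymmetric in the momenta. Subtract $E_n[w_N]$.

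It remains to derive (11). For $N+1$ partons labeled $0,\dots,N$, consider

$$
O=\Gamma_{N+1}-\sum_{r=1}^N\Omega(p_0,\dots,\widehat{p_r},\dots,p_N)(T_1,\dots,\widehat{T_r},\dots,T_N).
$$

This vanishes when $T_r=0$ for any $r\ge1$. At $T_0=0$, by (5), it equals the left side of (11) contracted with $T_2,\dots,T_N$. All restrictions of $O$ thus have degree at most $N-1$.

By the Lemma we can lower the degree of $O$ to at most $N-1$ without changing its restrictions. Its symbol must then be full in the $N$ variables $x_1,\dots,x_N$, which is impossible unless the operator is zero. This proves (11).

Subtracting $U_n[\Omega]$ now removes $\Gamma_N$, and the induction proceeds. It ends because webs have at most $L+1$ generators. At each step the subtracted data were uniquely determined.

Finally we restrict the rank $k$ of $\Omega_k$.

- There is no invariant antisymmetric tensor with $k=2$.
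- For $k=3$, (11) is the five-term relation on the celestial sphere. Four momenta always lie in a four-dimensional subspace, so we may take $D=4$. By Bloch's theorem [15], every measurable antisymmetric solution is a multiple of the Bloch–Wigner dilogarithm of the complex cross ratio. That function is odd under reflection, whereas functions of the $s_{ij}$ are even. Hence $\Omega_3=0$.
- For $k=L+1\ge4$ the tensor is a tree. Trees are combinations of half-ladders, which contain $(x_1\times x_2)\times x_3$. Their totally antisymmetric part vanishes by the Jacobi identity.

For $SU(N_c)$, the invariant antisymmetric tensors form an exterior algebra with generators of rank $3,5,\dots,2N_c-1$ [14]. The only one of rank 4, 5 or 6 is the antisymmetrized trace of five generators. It is odd under charge conjugation and so does not occur in QCD webs. ∎

Theorem 1 shows that the constraints exclude no even Casimir allowed by exponentiation, at any order. For example, inserting a sextic $d_6$ in (7) gives the complete dependence on that part of $\Gamma_{\rm cusp}$, up to the homogeneous terms in (13).

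### 2.4 Independent collinear limits

**Theorem 2.** *Assume (i) and (ii) at order $\alpha_s^L$, with $L\ge3$. If (4) holds for $|A|\le\lfloor(L+1)/2\rfloor$, it holds in all collinear limits. For every $m$ with $3\le m\le(L+1)/2$, the $m$-particle limit does not follow from the limits with fewer particles.*

*Proof.* For $n\le L+1$, one of the sets $A,B$ has at most $\lfloor(L+1)/2\rfloor$ elements. The symmetry between $A|B$ and $B|A$ then gives (4).

For $n\ge L+2$, a web operator has degree at most $n-1$. If all its restrictions to $T_i=0$ vanish, the Lemma makes it zero or an alternating tree with $L+1\ge4$ ends, which is also zero. Restriction is therefore injective on this finite-dimensional space of operators. The restrictions of $R_{A|B}$ are the corresponding remainders for $n-1$ partons, so $R_{A|B}\to0$ by induction on $n$.

For sharpness we use

$$h_{ijkl}=\beta_{ijkl}\,\beta_{iklj}\,\beta_{iljk},$$

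whose square is proportional to the example $G_1$ of [4]. It is totally antisymmetric. It is $O(\delta\ln^2\delta)$ in any limit that divides its four partons two against two.

Divide $2m$ labels into halves $A_0$ and $B_0$. Call a quadruple *uneven* if it has three labels in one half and one in the other. Let $H$ be the product of $h$ over all uneven quadruples.

Every other split $C|C'$ with $|C|,|C'|\ge2$ divides some uneven quadruple two against two. To see this, note that one half, say $A_0$, meets both parts, and has two elements in one of them, say $C$. If $B_0$ meets $C'$, take these two elements together with one element each of $A_0\cap C'$ and $B_0\cap C'$. Otherwise $C'\subset A_0$, and we take two elements of $C'$ together with one each of $A_0\cap C$ and $B_0$. Thus $H$ vanishes as a power of $\delta$ in all collinear limits except $A_0|B_0$.

In the limit $A_0|B_0$, the cross ratios of uneven quadruples tend to ratios of squared distances among the transverse points $k_a/z_a$, or among the points $k_b/\bar z_b$. Choose two non-similar configurations, each with all distances different. Then $H$ has a nonzero limit.

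Moreover, the limiting values $\xi$ of these $\beta$'s have distinct images under the permutations that preserve the split. We can therefore choose a polynomial $\Pi$ in these $\beta$'s that equals one at $\xi$ and zero at the other images. With a half-ladder tensor $t$, define

$$
\Delta\Gamma_n=\sum_{(i_1,\dots,i_{2m})}t(T_{i_1},\dots,T_{i_{2m}})\;(\Pi H)(p_{i_1},\dots,p_{i_{2m}}).
$$

This obeys (i) and (ii). For $|A|<m$, terms with two or more indices in $A$ vanish in the limit, the others reproduce $\Delta\Gamma(P,B)$, and $\Delta\Gamma(A,\bar n)=0$. So (4) holds.

For $n=2m$, however, $R_{A_0|B_0}$ tends to a nonzero multiple of $t(T_1,\dots,T_{2m})$. This operator is nonzero on singlets: as in the Lemma, a multilinear polynomial can vanish on $X=0$ only if it is totally antisymmetric, and $t$ is not. ∎

For $L=3,4$ the bound equals two, which recovers the massless result of [10]. Theorem 2 shows that this result stops at four loops.

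## 3. Diagrammatic analysis at five loops

In $SU(N_c)$ QCD, the webs through five loops are spanned by permutations of the following tensors:

$$
\begin{array}{c|l}
k&W_k\\\hline
2,\ 3&\delta^{ab},\quad f^{abc}\\
4&f^{abx}f^{xcd},\quad d_R^{abcd},\quad e_R^{abcd}\equiv d_R^{abxy}f^{cxz}f^{dyz}\\
5&f^{abx}f^{xcy}f^{yde},\quad d_R^{abcx}f^{xde}\\
6&f^{abx}f^{xcy}f^{ydz}f^{zeg}
\end{array} \tag{14}
$$

Here $d_R$ is the symmetrized trace in the representation $R=F,A$.

For $k\le3$ the list follows from invariance and charge conjugation, and for $k=6$ only trees occur. For $k=5$ there is at most one loop. Symmetrizing its trace, and dropping the odd symmetric traces by charge conjugation, leaves $\delta$ or $d_R$ with trees attached.

For $k=4$ there are at most two loops. Disjoint loops are reduced separately in the same way. Otherwise, cut a gluon on a cycle to obtain a one-loop tensor with two contracted ends. A trace of six generators is shortened by commuting the contracted pair together. This leaves a gluon loop, or $d_R$ with two structure constants and one cycle. A cycle that avoids $d_R$ gives a multiple of $d_R$. A cycle through $d_R$ containing zero, one or two structure constants gives a tree, zero or $e_R$, respectively.

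The general five-loop anomalous dimension is thus (13) with these tensors and without the last sum. The functions $w_4$, $w_5$ and $w_6$ vanish in all two-particle limits. The function $w_6$ must also vanish in the ten limits that divide its partons three against three. The three constraints impose nothing further.

**Three partons.** Here the result can be written out completely. With $\{i,j,k\}=\{1,2,3\}$ and $e_R(ij;kl)=e_R(x_i,x_j,x_k,x_l)$,

$$
\begin{aligned}
\Gamma_3\simeq{}&\sum_i\Big[\tfrac12\Gamma_{\rm cusp}(T_i)\,(\ell_{ij}+\ell_{ik}-\ell_{jk})+\gamma^i\Big]\\
&+\sum_{(i,j,k)}\Big[f\,(x_i\times x_j)\cdot(x_i\times x_k)+f'\,\big(x_i\times(x_i\times x_j)\big)\cdot\big(x_i\times(x_i\times x_k)\big)\\
&\qquad\qquad+\sum_Rf_R\,\big(e_R(ii;jk)+e_R(jk;ii)-2e_R(ij;ik)\big)\Big]_+ .
\end{aligned}\tag{15}
$$

The constant $f$ starts at three loops [6], while $f'$ and $f_R$ can first appear at five.

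To derive (15), subtract its first line. What remains is a symmetric constant that vanishes when any $T_i=0$. Its symbol is a permutation-invariant polynomial in vectors from the plane spanned by $x_1,x_2$, and all cross products of such vectors are multiples of $c=x_1\times x_2$.

- Degrees three and five give nothing, because $c\cdot u=0$, $c\cdot(u\times c)=0$ and, by invariance, $d_R(u,v,w,c)=0$ for $u,v,w$ in that plane.
- Degree six gives only $\sum_i(x_i\times c)^2$.
- Degree four gives $c^2$, the combinations $e_R(11;22)+e_R(22;11)-2e_R(12;12)$, and sums of one-parton quartic terms. The latter do not vanish at $x_3=0$ and are excluded.

The surviving polynomials are proportional to the symbols of the operators in (15). Subtracting them degree by degree completes the derivation.

**A term excluded only by the three-particle limit.** The independent five-loop constraint already matters at the transcendental weights relevant to a bootstrap. Put $\eta_{ijkl}=\beta_{ijkl}+\beta_{ijlk}$ and consider

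$$
\begin{aligned}
\Delta\Gamma_n=\sum_{(i,j,k,l,u,v)}&\big((T_k\times T_l)\times T_i\big)\cdot\big((T_u\times T_v)\times T_j\big)\;\eta_{ijkl}\,\eta_{ijuv}\\
&\times\big(h_{ijkl}h_{ijuv}-h_{ijku}h_{ijlv}+h_{ijkv}h_{ijlu}\big).
\end{aligned}\tag{16}
$$

This has weight eight, below the expected five-loop maximum of nine. It has an even number of generators, so the argument of [16] against odd numbers does not apply. It vanishes for $n\le5$, so no limit of a four- or five-parton amplitude can detect it.

The last factor in (16) is a Pfaffian in $k,l,u,v$. If two of these four become collinear, two of its rows coincide. If $i$ or $j$ becomes collinear to another of the six partons, each of its terms contains a vanishing $h$. It therefore vanishes as a power of $\delta$ in every two-particle limit, and (16) satisfies all two-particle constraints for every $n$.

Now take $n=6$, $A=\{1,2,3\}$ and $B=\{4,5,6\}$. Only terms with $i$ and $j$ on opposite sides survive. The factor $\eta_{ijkl}$ grows as $-\ln\delta^2$ when $k$ and $l$ are also on opposite sides, and is finite otherwise.

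The leading terms thus have $i,k,u\in A$ and $j,l,v\in B$, together with seven equal images under $k\leftrightarrow l$, $u\leftrightarrow v$ and $(i,k,l)\leftrightarrow(j,u,v)$. Let $h_A$ and $h_B$ be the limits of $h_{4123}$ and $h_{1456}$, which are generically nonzero. Then

$$
\Delta\Gamma_6=8\,h_Ah_B\,\ln^2\!\delta^2\sum\epsilon_{iku}\,\epsilon_{jlv}\,\big((T_k\times T_l)\times T_i\big)\cdot\big((T_u\times T_v)\times T_j\big)+O(\ln\delta), \tag{17}
$$

where the sum runs over the orderings of $A$ and of $B$, and the $\epsilon$'s are their signs.

To see that this color factor is nonzero on singlets, evaluate its symbol at $x_r=-x_{r+3}=e_r$. Here $e_1,e_2,e_3$ is the standard basis of an $su(2)$ subalgebra, so $X=0$. The contraction reduces to $-(x_k\cdot x_v)(x_l\cdot x_i)(x_u\cdot x_j)$, and the sum equals $6$. Thus (16) violates three-particle collinear factorization by a double logarithm.

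In conclusion, exponentiation, soft-collinear factorization and collinear factorization can be solved to all orders, with the result (13). They allow every even Casimir that the webs can produce in the cusp anomalous dimension. They acquire an independent $m$-particle collinear condition at $2m-1$ loops for each $m\ge3$. We have not computed the free data in (13), nor imposed Regge or analyticity constraints, which restrict those data further.
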